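\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}

\title[A short proof of uniform connectivity]
{A Short Proof of the Uniform Connectivity Bound for Generalized
Markoff Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang showed that the Vieta involutions connect all essential
solutions of $x^2+y^2+z^2-xyz=D$ over $\F_p$ when $p>10^{320}$ and
$D\ne4$. We give a shorter proof with the same threshold.
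One point count joins the points of large order by Vieta involutions
alone, and one Wronskian estimate shows that fewer than
$10^5(\tau(p-1)+\tau(p+1))^7$ points are left over.
The elementary bound $\tau(n)<5\cdot10^4n^{1/8}$ and Chen's lower
bound for orbit sizes, which we quote as Jiang does, finish the proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix an odd prime $p$ and a parameter $D\in\F_p\setminus\{4\}$.
The surface
\[
X_D:\quad x^2+y^2+z^2-xyz=D
\]
carries the Vieta involutions
\[
\begin{aligned}
s_x(x,y,z)&=(yz-x,y,z),\\
s_y(x,y,z)&=(x,xz-y,z),\\
s_z(x,y,z)&=(x,y,xy-z).
\end{aligned}
\]
The group $\Gamma$ that they generate is normalized by the group
$S_3$ of coordinate permutations and by the group $V$ of even sign
changes. Put $H=\langle\Gamma,S_3\rangle$.
The \emph{essential locus} $S_D(p)$ consists of the triples
$(\tr A,\tr B,\tr AB)$, where $A,B$ generate $\mathrm{SL}_2(\F_p)$
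and $\tr[A,B]=D-2$.
We give a new proof of the following theorem of Jiang
\cite[Theorem~1.1]{Jiang26}.

\begin{theorem}[Uniform Vieta transitivity]\label{thm:main}
If $p>10^{320}$ is prime and $D\in\F_p\setminus\{4\}$, then $S_D(p)$
is a single $\Gamma$-orbit.
\end{theorem}

Transitivity for all primes was conjectured by Baragar
\cite{Baragar91} for $D=0$, and by McCullough and Wanderley
\cite{MW13}, for the group $H$, in general.
For $D=0$, Bourgain, Gamburd, and Sarnak \cite{BGS} found an orbit
that misses only $O(p^\varepsilon)$ points, and Chen \cite{Chen24}
removed the exceptions for large $p$ by showing that $p$ divides the
size of each nonzero orbit.
Eddy, Fuchs, Litman, Martin, and Tripeny \cite{EFLMT} obtained the
threshold $3.45\cdot10^{392}$.
A recent preprint of Jabara \cite{Jabara26}, which builds on work of
Jiang and of Tang and on extensive computation, treats all $p\ge5$
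for $D=0$.

For arbitrary $D\ne4$, Martin \cite{Martin25} settled the primes with
$24\,504\,480\nmid p^2-1$.
Kingsbury-Neuschotz \cite{KN26} constructed the large orbit, and Chen
\cite{Chen26} proved that every $H$-orbit in $S_D(p)$ has at least
$p$ points. These two results give transitivity for large $p$, and
Jiang made the range explicit.
(Jabara quotes a version of Jiang's work that reaches $10^{180}$ and
uses fractional divisor covers. We do not recover that refinement.)

Like Jiang, we quote Chen's lower bound, and the task is to show
that the complement of one orbit is too small to contain another.
It is this task that we simplify.
We need no descent from $H$ to $\Gamma$, no maximal divisors or
weighted antichain estimate, no appeal to the gcd theorem of Corvaja
and Zannier \cite{CZ13}, no list of nonessential triples, and no
study of the dynamics on parabolic or degenerate fibers.

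Call $a\in\F_p$ \emph{regular} if $a^2\notin\{4,D\}$.
Write $a=\lambda+\lambda^{-1}$ with $\lambda\in\F_{p^2}^\times$, and
define the \emph{order} of $a$ by
\[
o(a)=\begin{cases}
\ord(\lambda^2)&\text{if $a$ is regular},\\
1&\text{otherwise}.
\end{cases}
\]
Then $o(-a)=o(a)$, and $a$ is regular exactly when $o(a)\ge2$.
Every order divides $p-1$ or $p+1$, so the number of different orders
is at most
\[
T=\tau(p-1)+\tau(p+1),
\]
where $\tau$ counts divisors.
We call $a$ \emph{large} if $o(a)>p/(24T)$.

\begin{theorem}[Connectivity at large orders]\label{thm:large}
Suppose that
\begin{equation}\label{eq:hypothesis}
\sqrt p>10^5\,T^3\log p.
\end{equation}
Then $X_D(\F_p)$ has points with a large coordinate, and they all lie
in one $\Gamma$-orbit.
\end{theorem}

The proof uses the primitive-element sieve of \cite{BGS}.
In \cite{BGS,Jiang26,Jabara26}, one count leads from a point of large
order to a primitive fiber, a second count links the primitive
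fibers, and the outcome is an $H$-orbit.
We instead send two given points to the same fiber in a single count.
One extra quadratic condition ensures that Vieta involutions alone
connect this fiber.

\begin{theorem}[Upper bound for the complement]\label{thm:small}
Let $\cB\subseteq X_D(\F_p)$ be invariant under $H$ and $V$, and
suppose that no point of $\cB$ has a large coordinate. Then
$|\cB|<10^5\,T^7$.
\end{theorem}

Estimating one rotation orbit at a time, as in \cite{EFLMT,Jiang26},
leads to the eighth power of a divisor count. The seventh power is
what allows us to use the ordinary divisor bound.
The saving comes from treating all rotation orbits in a fiber
together. This idea is not ours. Estimates over many cosets were
applied to Markoff triples by Konyagin, Makarychev, Shparlinski, and
Vyugin \cite{KMSV}, and the closest precedent is Jabara's treatment
of $D=0$ \cite[\S\S~4, 5, and 8]{Jabara26}.
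The rational curve and the Wronskian of Section~\ref{sec:arithmetic},
both of which Jabara traces to Tang, appear there, as does the device
of exchanging two coordinates.
We reduce these tools to a short argument that is uniform in $D$.

Section~\ref{sec:prelim} states the quoted results and parameterizes
the fibers. Theorems~\ref{thm:large} and~\ref{thm:small} are proved,
independently of each other, in Sections~\ref{sec:geometry}
and~\ref{sec:arithmetic}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}.

\section{Essential triples and rotations}\label{sec:prelim}

\begin{proposition}[Quoted results]\label{prop:quoted}
Let $p\ge13$ and $D\ne4$.
\begin{enumerate}[label=(\arabic*)]
\item $S_D(p)$ is a nonempty $H$-invariant subset of $X_D(\F_p)$.
\item Every $H$-orbit in $S_D(p)$ has at least $p$ points.
\end{enumerate}
\end{proposition}

In part~(1), the inclusion is Fricke's trace identity, and invariance
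holds because $H$ is induced by the Nielsen moves on generating
pairs. Nonemptiness is due to McCullough and Wanderley; see
\cite{MW13} and \cite[\S~1.1]{Chen26}.
Part~(2) is Chen's theorem \cite[Theorem~1.1]{Chen26}, in the form
stated in \cite[\S~1.2]{Chen26}. Its proof uses stable reduction of
covers, and we offer no simplification of it.
The proposition is used only in the last paragraph of
Section~\ref{sec:proof}.

Let $k=\overline{\F}_p$, and let $\mu_n\subset k^\times$ be the group
of $n$th roots of unity. For $\kappa\in\F_p^\times$, put
\[
E_{p-1}(\kappa)=\F_p^\times,\qquad
E_{p+1}(\kappa)=\{t\in\F_{p^2}:t^{p+1}=\kappa\}.
\]
For $Q=p\pm1$, the set $E_Q(\kappa)$ is a coset of $\mu_Q$.
If $e\mid Q$, we call any coset of $\mu_{Q/e}$ contained in
$E_Q(\kappa)$ a \emph{$\kappa$-coset of index $e$}.

We use the standard description of the fibers \cite[\S~2]{BGS}.
Let $a=\lambda+\lambda^{-1}$ be regular, choose $Q=p\pm1$ with
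$\lambda\in\mu_Q$, and put
\begin{equation}\label{eq:kappa}
\kappa_a=\frac{a^2-D}{a^2-4}\in\F_p\setminus\{0,1\}.
\end{equation}
If $(y,z)=t(1,\lambda)+t'(1,\lambda^{-1})$, then
$y^2+z^2-ayz=-(a^2-4)tt'$, so $(a,y,z)$ lies on $X_D$ exactly when
$tt'=\kappa_a$.
The point is rational exactly when $t,t'\in\F_p$ if $Q=p-1$, and
exactly when $t,t'$ are conjugate in $\F_{p^2}$ if $Q=p+1$. Hence
\begin{equation}\label{eq:param}
t\longmapsto
\Bigl(a,\ t+\frac{\kappa_a}{t},\
\lambda t+\frac{\kappa_a}{\lambda t}\Bigr)
\end{equation}
is a bijection from $E_Q(\kappa_a)$ onto the fiber $x=a$ of
$X_D(\F_p)$.
The \emph{rotation} $R(x,y,z)=(x,z,xz-y)$ belongs to $H$, and
$R^2=s_zs_y$ belongs to $\Gamma$. In the parameter $t$,
\begin{equation}\label{eq:actions}
R:\ t\mapsto\lambda t,\qquad
s_z:\ t\mapsto\kappa_a/t,\qquad
(x,-y,-z):\ t\mapsto-t.
\end{equation}
In particular, the orbits of $R^2$ on the fiber are the
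$\kappa_a$-cosets of index $Q/o(a)$ in $E_Q(\kappa_a)$.

\section{Geometry of the large orbit}\label{sec:geometry}

\subsection{A point count on a fiber product}

For two factors, the next estimate is the one behind the endgame of
\cite{BGS}; compare \cite[Lemma~3.1]{Jiang26} and
\cite[Lemma~3.1]{Jabara26}. The same method handles four.

\begin{lemma}\label{lem:count}
Let $p\ge5$ and $1\le r\le4$. Let
$\kappa_1,\dots,\kappa_r\in\F_p^\times$ be distinct, and let $Z_i$ be
a $\kappa_i$-coset of index $e_i$. The number $N$ of tuples
$(t_i)\in Z_1\times\dots\times Z_r$ with
\[
t_1+\frac{\kappa_1}{t_1}=\dots=t_r+\frac{\kappa_r}{t_r}
\]
satisfies $|N-p/(e_1\cdots e_r)|\le64\sqrt p$.
\end{lemma}

\begin{proof}
Say $Z_i\subseteq E_{Q_i}(\kappa_i)$. Choose $c_i\in Z_i$ and
consider the cover of the $y$-line given by
\[
y=c_iu_i^{e_i}+\frac{\kappa_i}{c_i}u_i^{-e_i}.
\]
If $Q_i=p-1$, it is defined over $\F_p$ in the coordinate $u_i$.
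If $Q_i=p+1$, substitute $u_i=(v+\delta)/(v-\delta)$, where
$\delta^p=-\delta\ne0$. Conjugating the coefficients then exchanges
the two summands, so the cover is defined over $\F_p$ in the
coordinate $v$.
In both cases the rational points with $y\ne\infty$ are those with
$u_i\in\mu_{Q_i}$, and $u_i\mapsto c_iu_i^{e_i}$ maps them
$e_i$-to-one onto $Z_i$.
Thus $e_1\cdots e_rN=\#C(\F_p)$, where $C$ is the fiber product of
the $r$ covers over the affine $y$-line.

The extension $k(u_i)/k(y)$ is Galois, with dihedral group of order
$2e_i$ prime to $p$. Its finite branch points are
$\pm2\sqrt{\kappa_i}$, with ramification index $2$.
These $r$ pairs are disjoint, so $C$ is smooth.
For the same reason, the intersection of $k(u_i)$ with the compositum
of the other fields is a tame extension of $k(y)$ ramified at most
over $\infty$, and is therefore trivial by Riemann--Hurwitz.
So the fields are linearly disjoint, and $C$ is geometrically
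irreducible, of degree $n=2^re_1\cdots e_r$ over the line.

The genus $g$ of the smooth completion of $C$ satisfies
\[
2g-2\le-2n+2r\cdot\frac n2+(n-1),
\]
whence $2g\le3n+1$. At most $n$ points lie over $\infty$, so the
Hasse--Weil bound gives
\[
|\#C(\F_p)-p|\le(3n+1)\sqrt p+n\le4n\sqrt p.
\]
Divide by $e_1\cdots e_r$.
\end{proof}

\subsection{Joining two points through one fiber}

The following elementary criterion takes the place of the descent
from $H$ to $\Gamma$. We claim no novelty for it; the action of the
Vieta involutions alone is also studied in \cite{KN26}.

\begin{lemma}\label{lem:fiber}
Let $b=\lambda+\lambda^{-1}$ with $\ord(\lambda)=p+1$, and suppose
that $b^2-D$ is a nonzero square in $\F_p$. Then each of the fibers
$x=b$, $y=b$, and $z=b$ of $X_D(\F_p)$ is contained in a
$\Gamma$-orbit.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $x=b$.
On this fiber $R^2$ has two orbits, the two cosets of $\mu_{(p+1)/2}$
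in $E_{p+1}(\kappa_b)$.
Since $b^2-4$ is a nonsquare, so is $\kappa_b$. For
$t^{p+1}=\kappa_b$ we therefore have
\[
\Bigl(\frac{\kappa_b/t}{t}\Bigr)^{(p+1)/2}=\kappa_b^{(p-1)/2}=-1.
\]
By \eqref{eq:actions}, $s_z$ exchanges the two orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Hypothesis \eqref{eq:hypothesis} gives $p>10^{10}$ and $p/(24T)>2$.
Since $o(0)\le2$, large values are regular and nonzero.
If $p+1$ has $\omega$ distinct prime factors, then
$2^\omega\le p+1$, and Euler's function satisfies
\begin{equation}\label{eq:phi}
\frac{\varphi(p+1)}{p+1}
\ge\prod_{j=2}^{\omega+1}\Bigl(1-\frac1j\Bigr)
=\frac1{\omega+1}>\frac1{2\log p}.
\end{equation}

As $\lambda$ runs over the elements of order $p+1$, the square of
$a=\lambda+\lambda^{-1}$ takes at least $\varphi(p+1)/4>2$ values.
Whenever $a^2\ne D$, the value $a$ is large and its fiber is
nonempty. So there is a point with a large coordinate whose square
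avoids any one prescribed value.
Passing through such a point if necessary, we need only join two
points $P_1,P_2$ having large coordinates $a_1,a_2$ with
$a_1^2\ne a_2^2$.

One of the three positions holds neither $a_1$ in $P_1$ nor $a_2$ in
$P_2$. As $S_3$ normalizes $\Gamma$, we may assume that it is the
position of $y$.
Apply \eqref{eq:param} and \eqref{eq:actions}, with $x$ and $z$
exchanged if $a_i$ is the third coordinate of $P_i$.
For $i=1,2$ we get a $\kappa_{a_i}$-coset $Z_i$, of index
\[
e_i\le\frac{p+1}{o(a_i)}<25T,
\]
such that every value $t+\kappa_{a_i}/t$ with $t\in Z_i$ is the
$y$-coordinate of a point of $\Gamma P_i$.

For each $d\mid p+1$, apply Lemma~\ref{lem:count} to the constants
and cosets
\[
(\kappa_{a_1},Z_1),\qquad(\kappa_{a_2},Z_2),\qquad
(1,\mu_{(p+1)/d}),\qquad(D/4,\F_p^\times),
\]
of indices $e_1,e_2,d,1$, omitting the last pair if $D=0$.
The constants are distinct, because they are the images of
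$a_1^2,a_2^2,\infty,0$ under the M\"obius transformation
$w\mapsto(w-D)/(w-4)$.
By M\"obius inversion over $d$, the number of tuples in which $t_3$
has order exactly $p+1$ is at least
\[
\frac{p}{e_1e_2}\cdot\frac{\varphi(p+1)}{p+1}-64T\sqrt p
>\frac{p}{1250\,T^2\log p}-64T\sqrt p
>16T\sqrt p,
\]
where we used \eqref{eq:phi} and \eqref{eq:hypothesis}.

Let $b=t_3+t_3^{-1}$ denote the common value attached to a tuple.
At most $32$ tuples have $b^2=D$, so we can choose one with
$b^2\ne D$.
Then $b^2-D$ is a nonzero square: it equals $(t_4-D/(4t_4))^2$ if
$D\ne0$, and $b^2$ if $D=0$.
Both $\Gamma P_1$ and $\Gamma P_2$ meet the fiber $y=b$, so they
coincide by Lemma~\ref{lem:fiber}.
\end{proof}

\section{Arithmetic bounds for the complement}\label{sec:arithmetic}

\subsection{A Wronskian estimate}

The next lemma is a simplified form of
\cite[Lemmas~4.1 and~5.1]{Jabara26}, whose method descends from
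\cite{CZ13}. A square of monomials is enough for our purposes, and we
give the full proof.

\begin{lemma}\label{lem:wronskian}
Let $\kappa\in k\setminus\{0,1\}$, and define $f,g\in k(\zeta)$ by
\[
f=\frac{\zeta(\zeta-\kappa)}{\zeta-1},\qquad
g=\frac{\zeta(\zeta-1)}{\zeta-\kappa}.
\]
Let $d,m,h,L$ be positive integers with $d\le m$ and $4mL\le p$, and
let $W\subset k^\times$ have $h$ elements. The number $N$ of
$\xi\in k\setminus\{0,1,\kappa\}$ with $f(\xi)^m\in W$ and
$g(\xi)^d=1$ satisfies
\[
N\le\frac{4hm}{L}+L^2.
\]
\end{lemma}

\begin{proof}
Since $N\le\deg g^d\le2m$, we may assume that $h<L\le2m$.
The zeros and poles of $f$ and $g$ lie in
$\Sigma=\{0,\kappa,1,\infty\}$. At these points the valuations of
$(f,g)$ are, in order,
\begin{equation}\label{eq:valuations}
(1,1),\qquad(1,-1),\qquad(-1,1),\qquad(-1,-1).
\end{equation}

We first show that the $L^2$ monomials $f^{mi}g^{dj}$ with
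$0\le i,j<L$ are linearly independent over $k$.
As $\zeta=f(g+1)/(f+\kappa)$ and $p\nmid md$, the field
$k(\zeta)=k(f,g)$ is a Kummer extension of $k(f^m,g^d)$.
An element of the Galois group multiplies $f$ and $g$ by constants.
By \eqref{eq:valuations}, it is a M\"obius transformation fixing four
points, hence the identity.
So $g^d$ generates $k(\zeta)$ over $k(f^m)$. This extension has
degree $2m\ge L$, which proves independence.

Put $r=L^2-h$. We can now choose linearly independent functions
$\phi_1,\dots,\phi_r$ of the form $P(f^m,g^d)$, where $P$ has degree
less than $L$ in each variable and $P(w,1)=0$ for all $w\in W$.
Let $\Delta=\Wr(\phi_1,\dots,\phi_r)$ be their Wronskian with respect
to $\zeta$. By the Leibniz rule,
\begin{equation}\label{eq:scaling}
\Wr(q\phi_1,\dots,q\phi_r)=q^r\Delta\qquad(q\in k(\zeta)).
\end{equation}
For $q=(\zeta-1)^{m(L-1)}(\zeta-\kappa)^{d(L-1)}$, the $q\phi_i$ are
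polynomials of degree at most $4m(L-1)<p$.
Their span has a monic basis with distinct degrees $n_1,\dots,n_r<p$.
The Wronskian of this basis has leading coefficient
$\prod_{i<j}(n_j-n_i)\ne0$, so $\Delta\ne0$.

It remains to count zeros and poles. The function $\Delta$ is regular
outside $\Sigma$. Each of the $N$ points $\xi$ is a zero of every
$\phi_i$, so \eqref{eq:scaling} with $q=(\zeta-\xi)^{-1}$ gives
$v_\xi(\Delta)\ge r$.
Let $\Pi$ be the product of all $L^2$ monomials. For
$\sigma\in\Sigma$, let $M_\sigma$ be the largest valuation of a
monomial at $\sigma$. By \eqref{eq:valuations},
\[
\sum_{\sigma\in\Sigma}v_\sigma(\Pi)=0,\qquad
\sum_{\sigma\in\Sigma}M_\sigma=2(m+d)(L-1)\le4m(L-1).
\]
By multilinearity, $\Delta$ is a $k$-linear combination of
Wronskians, each formed from all but $h$ of the monomials.
Differentiation lowers a valuation at a finite point by at most one,
and raises the valuation at $\infty$ by at least one. Hence
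\[
\begin{aligned}
v_\sigma(\Delta)&\ge v_\sigma(\Pi)-hM_\sigma-\tbinom r2
\qquad(\sigma=0,\kappa,1),\\
v_\infty(\Delta)&\ge v_\infty(\Pi)-hM_\infty+\tbinom r2.
\end{aligned}
\]
The valuations of $\Delta$ sum to zero, so
\[
rN\le4hm(L-1)+r(r-1).
\]
The lemma follows because $L(L-1)\le r\le L^2$.
\end{proof}

\subsection{Summing over the fibers}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $L=6T$, and let $n_a$ be the number of points of $\cB$ with
$x=a$. We claim that
\begin{equation}\label{eq:one-order}
\#\{(a,y,z)\in\cB:o(y)=d\}\le\frac{2n_a}{L}+L^2
\qquad(1\le d\le o(a)).
\end{equation}
For $d=1$ there are at most four values of $y$, hence at most
$8\le L^2$ points.
So let $d\ge2$ and $n_a>0$. Then $a$ is regular and not large, and
$m=o(a)$ satisfies $4mL\le p$. Write $\kappa=\kappa_a$.

By \eqref{eq:actions}, the parameters $t$ of the $n_a$ points form a
union of cosets of $\langle\lambda,-1\rangle=\mu_{2m}$.
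Thus $t^{2m}$ ranges over a set $W$ of size $h=n_a/(2m)$.
A point counted in \eqref{eq:one-order} has $y\ne\pm2$, so it gives
two pairs $(t,s)$ with
\[
y=t+\kappa/t=s+1/s,\qquad s^{2d}=1.
\]
For $\xi=ts$, the first equation reads
$t^2(\xi-1)=\xi(\xi-\kappa)$.
Since $t\xi\ne0$ and $\kappa\ne1$, it follows that
$\xi\notin\{0,1,\kappa\}$, and that
\[
f(\xi)=t^2,\qquad g(\xi)=\xi^2/f(\xi)=s^2.
\]
So $\xi$ is one of the $N$ points of Lemma~\ref{lem:wronskian}, and
it arises from at most two pairs, namely $\pm(t,s)$.
The left side of \eqref{eq:one-order} is therefore at most
$N\le4hm/L+L^2$, which proves the claim.

Let $n_a'$ count the points $(a,y,z)\in\cB$ with $o(y)\le o(a)$.
Summing \eqref{eq:one-order} over at most $T$ orders gives
\[
n_a'\le\frac{n_a}{3}+36T^3.
\]
If $o(a)>216T^3$, then either $n_a=0$ or $n_a\ge2o(a)>432T^3$. In
both cases $n_a'\le\frac5{12}n_a$.
At most $\max(d,4)$ values have a given order $d$, so at most
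$216T^4$ values $a$ have $o(a)\le216T^3$.
Finally, $\cB$ is invariant under the exchange of $x$ and $y$, so at
least half of its points have $o(y)\le o(x)$. Altogether,
\[
\frac12|\cB|\le\sum_an_a'\le\frac5{12}|\cB|+36T^3\cdot216T^4.
\]
Hence $|\cB|\le93\,312\,T^7$.
\end{proof}

\subsection{The divisor bound}

We need one instance of Ramanujan's classical maximization of
$\tau(n)n^{-\varepsilon}$ \cite{Ramanujan15}.

\begin{lemma}\label{lem:divisors}
For every integer $n\ge1$, we have $\tau(n)<5\cdot10^4\,n^{1/8}$.
\end{lemma}

\begin{proof}
Raising the exponent of a prime $\ell$ in $n$ from $j-1$ to $j$
multiplies $\tau(n)n^{-1/8}$ by $(1+1/j)\ell^{-1/8}$.
This factor exceeds $1$ exactly when $\ell<(1+1/j)^8$, so the maximum
is attained at
\[
n_0=2^{11}\,3^6\,5^4\,7^3\,(11\cdot13\cdot17\cdot19\cdot23)^2
\prod_{29\le\ell\le251}\ell.
\]
The last product runs over $45$ primes and exceeds $2.8\cdot10^{92}$,
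and its cofactor exceeds $3.6\cdot10^{23}$.
Thus $n_0>10^{116}$ and $n_0^{1/8}>3\cdot10^{14}$, while
\[
\tau(n_0)=12\cdot7\cdot5\cdot4\cdot3^5\cdot2^{45}<1.5\cdot10^{19}.
\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:divisors} and the concavity of $n^{1/8}$ give
$T<10^5p^{1/8}$. Since $p^{1/8}>10^{40}$,
\begin{equation}\label{eq:final}
10^5\,T^7<10^{40}p^{7/8}<p.
\end{equation}
In particular, $T^3<p^{3/7}$. Also
$10^5\log p<10^5\cdot28p^{1/28}<p^{1/14}$, because $p^{1/28}>10^{11}$.
Multiplying these two bounds gives \eqref{eq:hypothesis}.

Let $\cU$ be the $\Gamma$-orbit supplied by Theorem~\ref{thm:large}.
The groups $S_3$ and $V$ normalize $\Gamma$ and preserve the set of
points with a large coordinate, so they preserve $\cU$.
Theorem~\ref{thm:small} therefore applies to
$\cB=X_D(\F_p)\setminus\cU$, and \eqref{eq:final} gives $|\cB|<p$.

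By Proposition~\ref{prop:quoted}(2), the $H$-invariant set $\cB$
contains no point of $S_D(p)$. So $S_D(p)\subseteq\cU$.
By Proposition~\ref{prop:quoted}(1), $S_D(p)$ is nonempty and
$\Gamma$-invariant, and hence $S_D(p)=\cU$.
\end{proof}

\end{document}
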